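\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\example}{\medskip\noindent{\bf Example.} \ }

\title{The price of noncommutativity beyond the variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the means of several quantum observables are estimated by a single measurement, noncommutativity costs at most a factor of two in mean squared error. In this paper we determine its effect on the tails. Suppose that each of $m\ge 2$ observables, measured on its own, always returns its mean up to an error $\sigma$. We show that the best uniform accuracy attainable from one copy of the state with probability $1-\delta$ is, in the worst case, of order $\sigma(m/\delta)^{1/3}$. The price of noncommutativity is a constant for moments of order below three and is unbounded for moments of order above three. We also extend the quantum OR lemma to monotone formulas and show that it fails for general monotone properties, even with exponentially small error probabilities. This yields a testing problem that takes one copy for commuting observables and an unbounded number of copies otherwise.
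\end{abstract}

\section{Introduction}
\label{sec:intro}

Estimating many expectation values of an unknown quantum state is a basic task of quantum statistics. It is the subject of \emph{multiparameter estimation} \citep{Ho11} and of \emph{shadow tomography} \citep{Aa18}. In both areas one would like to know how much is lost because the observables do not commute.

We work in a finite-dimensional Hilbert space. A \emph{model} is a finite set $\F$ of states. Given observables $O_1,\ldots,O_m$ and an unknown state $\rho\in\F$, the aim is to estimate the means $\mu_j=\tr(\rho O_j)$. An \emph{estimator} is a measurement (a POVM) with outcome $\widehat\mu\in\R^m$. It may depend on the model and on the observables. We call an observable $O$ \emph{$\sigma$-sharp} if, for every $\rho\in\F$, the outcome $\xi$ of measuring $O$ alone satisfies
\[
|\xi-\tr(\rho O)|\le\sigma\quad\text{almost surely},
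\]
and \emph{$\sigma$-sub-Gaussian} if $\prob{|\xi-\tr(\rho O)|>w}\le 2e^{-w^2/(2\sigma^2)}$ for all $w>0$. Sharp observables are sub-Gaussian. If the $O_j$ commute, they can be measured together. The error $\max_j|\widehat\mu_j-\mu_j|$ is then at most $\sigma$ in the sharp case, and at most $\sigma\sqrt{2\log(2m/\delta)}$ with probability $1-\delta$ in the sub-Gaussian case.

For the squared error, little changes without commutativity. The Holevo bound exceeds the quantum Cram\'er--Rao bound by at most a factor of two, see \citet{TAD20}. In the spirit of \citet{BK02}, \citet{MLW26} proved that the pretty good measurement is within a factor of two of optimal in Bayesian mean squared error. As observed by \citet{GPSTW26}, the minimax theorem turns this into a worst-case statement: if all variances are at most $\sigma^2$, then some estimator satisfies, for every $\rho\in\F$,
\begin{equation}
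\label{eq:two}
\E\sum_{j=1}^m(\widehat\mu_j-\mu_j)^2\le 2m\sigma^2~.
\end{equation}
In particular, with probability at least $1-\delta$,
\begin{equation}
\label{eq:cheb}
\max_{j\le m}|\widehat\mu_j-\mu_j|\le\sigma\left(\frac{2m}{\delta}\right)^{1/2}~.
\end{equation}

Much less is known about higher moments. \citet{GPSTW26} ask for the true cost of noncommutativity and point out that the constant factor in \eqref{eq:two} need not survive when tails matter. They show that the pretty good measurement may have polynomial tails, which leaves open whether another measurement does better. For $n$ copies of a state and observables of norm at most one, the question becomes the shadow tomography problem. After work of \citet{BO21} and \citet{COPW26}, it was shown by \citet{JHL26} and \citet{GPSTW26} that $O(\varepsilon^{-2}\log m\log(m/\delta))$ copies suffice for accuracy $\varepsilon$ in any dimension. Commuting observables need only $O(\varepsilon^{-2}\log(m/\delta))$.

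We answer the question for one copy of the state. Theorem \ref{thm:upper} improves the exponent $1/2$ in \eqref{eq:cheb} to $1/3$ for sharp observables, and Theorem \ref{thm:lower} shows that no measurement does better. The minimax error is therefore of order
\[
\sigma\left(\frac{m}{\delta}\right)^{1/3}~,
\]
against $\sigma$ for commuting observables. We know of no earlier lower bound in this setting that grows with $m$ or $1/\delta$. For sub-Gaussian observables, it follows that \eqref{eq:two} has an analogue for the $p$-th moment when $p<3$ and has none when $p>3$. We also give a testing problem on $m$ observables that can be solved with one copy if they commute, but otherwise may need at least a constant times $\sqrt{\log m/\log\log m}$ copies, even with collective measurements.

We do not settle the shadow tomography problem itself. Whether $O(\log m)$ copies suffice for bounded observables at fixed accuracy remains open. Our lower bounds show that a proof cannot treat the copies as a single system and use only the concentration of the sample averages.

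The following example shows where the heavy tails come from.

\example
Let $N\ge 24$ be a multiple of four and let $\gamma=\cos(\pi/N)$. Consider the symmetric $N\times N$ matrix $G$ with ones on the diagonal, entries $-1/(2\gamma)$ next to the diagonal, entries $+1/(2\gamma)$ in the two off-diagonal corners, and zeros elsewhere. It is positive semidefinite, so it is the Gram matrix of pure states $\psi_0,\ldots,\psi_{N-1}$. Place these states in cyclic order at the integer points on the boundary of a square. Only neighbors fail to be orthogonal, and as a consequence each of the two coordinates can be measured with error at most one. Suppose that some measurement always located the state within a quarter of the cycle. Then $G$ would be a sum of positive semidefinite matrices supported on short arcs. Each summand stays positive semidefinite when we change the sign of all entries whose short arc passes through the edge $\{N-1,0\}$. But this operation turns $G$ into a matrix with the negative eigenvalue $1-1/\gamma$. Hence every measurement sometimes makes an error of order $N$.

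\medskip

The upper bound uses a variant of the pretty good measurement due to \citet{BT24}. Its error probabilities are integrals of squared entries of the resolvent of a Gram matrix. For a sharp observable this matrix is block tridiagonal, and we control the resolvent through the constancy of the Wronskian, a classical tool for Jacobi matrices. The lower bound is a quantitative form of the example. It rests on the fact that a positive semidefinite matrix supported on a cycle need not split into local positive pieces \citep{AHMR88}. The same sign change around a cycle underlies the chained Bell inequalities of \citet{BC90}.

Section \ref{sec:est} defines the estimator. We bound its tails in Section \ref{sec:upper} and prove the matching lower bound in Section \ref{sec:lower}. Section \ref{sec:test} is about testing. Auxiliary results are collected in the Appendix.

\section{Joint estimation of means}
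\label{sec:est}

Throughout, $\|\cdot\|_p$ is the Schatten $p$-norm of a matrix, and $\|\cdot\|$ is the operator norm of a matrix or the Euclidean norm of a vector.

Let $\pi$ be a probability distribution on $\F$ and let $\Sigma=\sum_\rho\pi(\rho)\rho$ be the average state. Following \citet{BT24}, define
\begin{equation}
\label{eq:povm}
E_\rho=\int_0^\infty(\Sigma+s)^{-1}\,\pi(\rho)\rho\,(\Sigma+s)^{-1}\,ds~,\qquad\rho\in\F~.
\end{equation}
These operators sum to the projection onto the support of $\Sigma$, and we complete them arbitrarily to a measurement. If the outcome is $\widehat\rho$, the mean of an observable $O$ is estimated by $\tr(\widehat\rho\,O)$. The measurement depends on $\pi$ but not on the observables.

We need a formula for the joint law of the state and the outcome. Write each $\pi(\rho)\rho$ as a sum of rank-one matrices $\phi_x\phi_x^*$. The index $x$ runs over a finite set $X$, and $\rho_x$ denotes the state to which $x$ belongs. Let $T$ be the matrix with columns $\phi_x$ and put $G=T^*T$. Then $\Sigma=TT^*$, $\|T\|_2=1$ and $T^*(\Sigma+s)^{-1}T=G(G+s)^{-1}$. Therefore, when $\rho$ is drawn from $\pi$, the pair $(\rho,\widehat\rho)$ is distributed as $(\rho_x,\rho_y)$, where $(x,y)$ has probability
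\begin{equation}
\label{eq:joint}
K_G(x,y)=\int_0^\infty\left|\left(G(G+s)^{-1}\right)_{xy}\right|^2ds~.
\end{equation}

\subsection{A cubic tail bound}
\label{sec:upper}

We first state the performance of the measurement \eqref{eq:povm} for a single observable.

\begin{theorem}
\label{thm:upper}
Let $\rho$ be drawn from $\pi$ and let $\widehat\rho$ be the outcome of the measurement \eqref{eq:povm}. If $O$ is $\sigma$-sharp, then for all $r>0$,
\begin{equation}
\label{eq:cubic}
\prob{|\tr(\widehat\rho\,O)-\tr(\rho O)|\ge r}\le\left(\frac{48\sigma}{r}\right)^3~.
\end{equation}
If $O$ is $\sigma$-sub-Gaussian, then for all $r\ge2\sigma$ the same probability is at most
\[
C\left(\frac{\sigma}{r}\right)^3\log^{3/2}\left(\frac{r}{\sigma}\right)~,
\]
where $C$ is a numerical constant.
\end{theorem}

For instance, the average of an observable of norm at most one over $n$ copies is $n^{-1/2}$-sub-Gaussian. Hence, for $n\varepsilon^2\ge4$, one application of \eqref{eq:povm} to $n$ copies makes an error larger than $\varepsilon$ with probability $O((n\varepsilon^2)^{-3/2}\log^{3/2}(n\varepsilon^2))$. The mean squared error bound for the usual pretty good measurement gives $2/(n\varepsilon^2)$.

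The prior can be removed by the minimax theorem, as in \citet{HW12} and \citet{GPSTW26}.

\begin{cor}
\label{cor:minimax}
If $O_1,\ldots,O_m$ are $\sigma$-sharp and $\delta\in(0,1)$, there is an estimator such that for every $\rho\in\F$, with probability at least $1-\delta$,
\begin{equation}
\label{eq:rate}
\max_{j\le m}|\widehat\mu_j-\mu_j|\le48\sigma\left(\frac m\delta\right)^{1/3}~.
\end{equation}
If they are $\sigma$-sub-Gaussian and $0<p<3$, there is an estimator such that for every $\rho\in\F$,
\begin{equation}
\label{eq:moments}
\E\sum_{j=1}^m|\widehat\mu_j-\mu_j|^p\le C_p\,m\,\sigma^p~,
\end{equation}
where $C_p$ depends only on $p$.
\end{cor}

\begin{proof}
For any prior $\pi$, the measurement \eqref{eq:povm} satisfies both claims on average over $\pi$. This follows from Theorem \ref{thm:upper}, by a union bound in the first case and by integrating the tail in the second. In each case the risk is bilinear in the prior and in the measurement with outcomes in $\F$. Both range over compact convex sets, so the minimax theorem applies.
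\end{proof}

Theorem \ref{thm:upper} is a consequence of the following inequality for block bidiagonal matrices. Let $t:X\to\Z$ be a function and let $P_t$ be the coordinate projection of $\C^X$ onto $\{x:t(x)=t\}$. Let $(Q_t)_{t\in\Z}$ be mutually orthogonal projections of the Hilbert space that sum to the identity. We write $P_{\le a}=\sum_{t\le a}P_t$, and similarly for other ranges of indices.

\begin{lemma}
\label{lem:band}
Let $T$ be any matrix such that $TP_t=(Q_{t-1}+Q_t)TP_t$ for all $t$, and let $G=T^*T$. Then, for every integer $\ell\ge1$,
\[
\sum_{x,y:\ |t(x)-t(y)|\ge3\ell}K_G(x,y)\le\frac{64\,\|T\|_2^2}{\ell^3}~.
\]
\end{lemma}

\begin{proof}
Fix $s>0$ and equip $\C^X$ with the inner product
\[
[u,v]=\ip{u}{(G+s)v}=\ip{Tu}{Tv}+s\ip uv~.
\]
Let $\Pi_a^-$ and $\Pi_b^+$ be the projections, orthogonal for $[\cdot,\cdot]$, onto the subspaces
\[
\mathcal U_a=\{u:P_{>a}(G+s)u=0\}\quad\text{and}\quad\mathcal V_b=\{v:P_{<b}(G+s)v=0\}~.
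\]
Norms and singular values of products of these projections refer to $[\cdot,\cdot]$.

The map $L=\sqrt s\,(G+s)^{-1}$ satisfies $[Lu,Lv]=s\ip{u}{(G+s)^{-1}v}$. It is therefore a contraction from the usual inner product to $[\cdot,\cdot]$. The range of $LP_{\le a}$ lies in $\mathcal U_a$ and the range of $LP_{\ge b}$ lies in $\mathcal V_b$. Since $G(G+s)^{-1}=I-s(G+s)^{-1}$, we obtain for $a<b$,
\begin{equation}
\label{eq:angle}
\left\|P_{\le a}\,G(G+s)^{-1}P_{\ge b}\right\|_2\le\|\Pi_a^-\Pi_b^+\|_2~.
\end{equation}

Next we bound the singular values $1\ge\kappa_1\ge\kappa_2\ge\cdots$ of $\Pi_a^-\Pi_{a+\ell}^+$. Put $D_t=Q_tTP_{t+1}$. The hypothesis on $T$ gives $TP_{\le t}=Q_{\le t}T-D_t$. Let $u\in\mathcal U_a$, $v\in\mathcal V_{a+\ell}$ and $a\le t<a+\ell$. Then $[u,v]=[u,P_{\le t}v]$ and $[P_{\le t}u,v]=0$. When we subtract these two identities, the terms containing $s$ or $Q_{\le t}$ cancel, and we get the Wronskian formula
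\begin{equation}
\label{eq:wronskian}
[u,v]=\ip{Tu}{TP_{\le t}v}-\ip{TP_{\le t}u}{Tv}=\ip{D_tu}{Tv}-\ip{Tu}{D_tv}~.
\end{equation}

Let $k\ge1$ and $q=4k-3$, and suppose that $\kappa_q>0$. Choose $[\cdot,\cdot]$-orthonormal systems $u_1,\ldots,u_q\in\mathcal U_a$ and $v_1,\ldots,v_q\in\mathcal V_{a+\ell}$ such that $[u_i,v_i]=\kappa_i$ and $[u_i,v_j]=0$ for $i\ne j$. Let $U$ and $V$ be the matrices with these columns. By \eqref{eq:wronskian}, for each $a\le t<a+\ell$,
\[
\mathrm{diag}(\kappa_1,\ldots,\kappa_q)=(P_{t+1}U)^*D_t^*(Q_tTV)-(Q_tTU)^*D_t(P_{t+1}V)~.
\]
Let $d_k(t)$ be the $k$-th singular value of $D_t$. Then $D_t$ is the sum of a matrix of rank at most $k-1$ and a matrix of operator norm $d_k(t)$. Accordingly, the right-hand side is the sum of a matrix of rank at most $2k-2$ and a matrix of trace norm at most $d_k(t)w_t$, where
\[
w_t=\|P_{t+1}U\|_2\|Q_tTV\|_2+\|Q_tTU\|_2\|P_{t+1}V\|_2~.
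\]
The distance in trace norm from the left-hand side to the matrices of rank at most $2k-2$ is $\kappa_{2k-1}+\cdots+\kappa_q\ge q\kappa_q/2$. Thus,
\begin{equation}
\label{eq:site}
\frac q2\,\kappa_q\le d_k(t)\,w_t\qquad\text{for all }a\le t<a+\ell~.
\end{equation}
By orthonormality, $\|TU\|_2^2+s\|U\|_2^2=\|TV\|_2^2+s\|V\|_2^2=q$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_tw_t\le\|U\|_2\|TV\|_2+\|TU\|_2\|V\|_2\le\frac q{\sqrt s}~.
\]
We now take the geometric mean of the $\ell$ inequalities \eqref{eq:site}. The geometric mean of the $w_t$ is at most $q/(\ell\sqrt s)$, and that of the $d_k(t)$ is at most their quadratic mean. Hence
\[
\kappa_{4k-3}^2\le\frac{\alpha_k}{s}~,\qquad\text{where}\quad\alpha_k=\frac4{\ell^3}\sum_{t=a}^{a+\ell-1}d_k(t)^2~.
\]
This also holds if $\kappa_{4k-3}=0$. The numbers $\alpha_k$ do not depend on $s$, and so
\begin{equation}
\label{eq:four}
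\int_0^\infty\|\Pi_a^-\Pi_{a+\ell}^+\|_4^4\,ds
\le4\sum_{k\ge1}\int_0^\infty\min\left(1,\frac{\alpha_k}s\right)^2ds
=8\sum_{k\ge1}\alpha_k=\frac{32}{\ell^3}\sum_{t=a}^{a+\ell-1}\|D_t\|_2^2~.
\end{equation}

To pass to the Hilbert--Schmidt norm we use two consecutive intervals. Let $c=a+\ell$ and $b=a+2\ell$. The $[\cdot,\cdot]$-orthogonal complements of $\mathcal U_c$ and $\mathcal V_c$ are the ranges of $P_{>c}$ and $P_{<c}$. They are orthogonal to each other, because $P_{<c}GP_{>c}=0$. Therefore $\Pi_c^-$ and $\Pi_c^+$ commute. As $\mathcal U_a\subset\mathcal U_c$ and $\mathcal V_b\subset\mathcal V_c$,
\[
\Pi_a^-\Pi_b^+=\Pi_a^-\Pi_c^-\Pi_c^+\Pi_b^+=(\Pi_a^-\Pi_c^+)(\Pi_c^-\Pi_b^+)~.
\]
By H\"older's inequality, $\|\Pi_a^-\Pi_b^+\|_2^2\le\frac12\|\Pi_a^-\Pi_c^+\|_4^4+\frac12\|\Pi_c^-\Pi_b^+\|_4^4$. Together with \eqref{eq:angle} and \eqref{eq:four}, this yields
\[
\sum_{x,y:\ t(x)\le a,\ t(y)\ge a+2\ell}K_G(x,y)\le\frac{16}{\ell^3}\sum_{t=a}^{a+2\ell-1}\|D_t\|_2^2~.
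\]
Finally, sum over $a\in\Z$. The right-hand sides add up to at most $32\|T\|_2^2/\ell^2$. On the left, every pair with $t(y)-t(x)\ge3\ell$ is counted at least $\ell$ times. The claim follows because $K_G$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $f(x)=\tr(\rho_xO)$. Let $t(x)$ be the integer $t$ such that $f(x)\in[(2t-1)\sigma,(2t+1)\sigma)$, and let $Q_t$ be the spectral projection of $O$ for the interval $[2t\sigma,2(t+1)\sigma)$. If $O$ is $\sigma$-sharp, then $\phi_x$ lies in the spectral subspace for $[f(x)-\sigma,f(x)+\sigma]$, so Lemma \ref{lem:band} applies. We may assume that $r\ge6\sigma$, since otherwise \eqref{eq:cubic} is trivial. Take $\ell=\lfloor r/(6\sigma)\rfloor\ge r/(12\sigma)$. Then $|f(x)-f(y)|\ge r$ implies $|t(x)-t(y)|\ge3\ell$, and \eqref{eq:cubic} follows from \eqref{eq:joint}.

Now let $O$ be $\sigma$-sub-Gaussian and put $w=\sigma\sqrt{12\log(r/\sigma)}$. Define $T'$ by projecting each column $\phi_x$ onto the spectral subspace for $[f(x)-w,f(x)+w]$, and let $G'=T'^*T'$. Then $\|T'\|_2\le1$ and $\|T-T'\|_2^2\le2(\sigma/r)^6$, so that $\|G-G'\|_1\le2\sqrt2\,(\sigma/r)^3$. The previous paragraph applies to $T'$ with $w$ in place of $\sigma$. By Lemma \ref{lem:stable} in the Appendix,
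\begin{align*}
\sum_{|f(x)-f(y)|\ge r}K_G(x,y)&\le2\sum_{|f(x)-f(y)|\ge r}K_{G'}(x,y)+4\|G-G'\|_1\\
&\le2\left(\frac{48w}r\right)^3+8\sqrt2\left(\frac\sigma r\right)^3~.\qedhere
\end{align*}
\end{proof}

\subsection{A lower bound for all measurements}
\label{sec:lower}

In this section we show that the cubic tail is not a defect of the measurement \eqref{eq:povm}. The model consists of independent copies of the cycle from the introduction, with two observables for each cycle.

\begin{theorem}
\label{thm:lower}
For all integers $m\ge2$ and $r\ge1$, there exist a model of pure states and $1$-sharp observables $O_1,\ldots,O_m$ with the following property. For every estimator, there is a state in the model for which
\[
\prob{\max_{j\le m}|\widehat\mu_j-\mu_j|>r}\ge1-\exp\left(-\frac{m}{10^5\,r^3}\right)~.
\]
\end{theorem}

\begin{proof}
We start with $m=2$. Let $N=16r+8$ and $\gamma=\cos(\pi/N)$. Identify $\C^N$ with the space of sequences $h:\Z\to\C$ such that $h(k+N)=-h(k)$, the inner product being a sum over one period. Define
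\[
(Gh)(k)=h(k)-\frac{h(k-1)+h(k+1)}{2\gamma}~.
\]
The eigenvalues of $G$ are $1-\cos((2l+1)\pi/N)/\gamma\ge0$, for $0\le l<N$. Let $T=G^{1/2}$ and let $\psi_0,\ldots,\psi_{N-1}$ be its columns. They are unit vectors, and $\psi_k\perp\psi_l$ unless $k-l\in\{0,\pm1\}$ modulo $N$.

Let $z_0,\ldots,z_{N-1}$ be the integer points on the boundary of the square $[0,N/4]^2$, in cyclic order. For $j=1,2$, let $V_{j,t}$ be the span of the vectors $\psi_k$ with $z_{k,j}\le t$. Let $O_j$ act as multiplication by $t$ on $V_{j,t}\ominus V_{j,t-1}$, and as zero on the orthogonal complement of all the $\psi_k$. If $z_{k,j}=t$, then $\psi_k\in V_{j,t}$ and $\psi_k\perp V_{j,t-2}$. Measuring $O_j$ in the state $\psi_k$ thus gives $t-1$ or $t$. Hence $O_j$ is $1$-sharp and its mean lies in $[t-1,t]$.

For $a\in\R^2$, let $J_a$ be the set of indices $k$ for which $a$ is within $r$ of both means of $\psi_k$, and let $P_a$ be the coordinate projection onto $J_a$. The points $z_k$ with $k\in J_a$ differ by at most $2r+1<N/4$ in each coordinate. They therefore lie on two adjacent sides of the square, within an arc of length at most $4r+2=N/4$.

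We construct one matrix that dominates all the $P_a$. Let $\tau$ be the sequence with $\tau(k+N)=-\tau(k)$ given by
\[
\tau(k)=1\quad\text{for }|k|\le\frac N4~,\qquad\tau(k)=2-\frac{4k}N\quad\text{for }\frac N4\le k\le\frac{3N}4~.
\]
This sequence is even. Let $(\Gamma h)(k)=\sum_l\tau(k-l)h(l)$, where the sum is over any period. Then $\Gamma$ is self-adjoint and $\|\Gamma\|\le N$. Given $h$ and $a$, write $h_1=P_ah$ and $h_2=h-h_1$. Summing over a period in which the arc is an interval of integers, we see that $\ip{h_1}{\Gamma h_1}=|\sum_kh_1(k)|^2\ge0$. Consequently,
\begin{align*}
\ip h{\Gamma h}&=\ip{h_1}{\Gamma h_1}+2\,\mathrm{Re}\ip{\Gamma h}{h_2}-\ip{h_2}{\Gamma h_2}\\
&\ge-\frac{\|\Gamma h\|^2}{2N}-2N\|h_2\|^2-N\|h_2\|^2~.
\end{align*}
In other words, for all $a\in\R^2$,
\begin{equation}
\label{eq:dual}
Z:=I+\frac1{3N}\left(\Gamma+\frac{\Gamma^2}{2N}\right)\succeq P_a~.
\end{equation}

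Next we bound $\tr(ZG)$. Since $1/\cos u\ge1+u^2/2$ for $0\le u<\pi/2$,
\[
\tr(\Gamma G)=N\,(G\tau)(0)=N\left(1-\frac1\gamma\right)\le-\frac{\pi^2}{2N}~.
\]
Moreover, $\ip h{Gh}\le\frac1{2\gamma}\sum_k|h(k+1)-h(k)|^2$ for all $h$. In one period $\tau$ has $N/2$ nonzero increments, each of size $4/N$, and so
\[
\tr(\Gamma^2G)=N\ip\tau{G\tau}\le\frac4\gamma\le5~.
\]
As $\tr G=N$, these two estimates give
\begin{equation}
\label{eq:value}
\frac1N\tr(ZG)\le1-\frac{\pi^2-5}{6N^3}\le1-\frac2{3N^3}~.
\end{equation}

For general $m$, let $d=\lfloor m/2\rfloor$. Take as the model all states $\psi_{k_1}\otimes\cdots\otimes\psi_{k_d}$, with the two observables above acting on each factor. If $m$ is odd, add the zero observable. Let $E(da)$ be any estimator, and let $a_i\in\R^2$ be the part of its outcome that refers to the $i$-th factor. For a uniformly random state, the probability that all errors are at most $r$ is at most
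\[
N^{-d}\int\tr\left(E(da)\bigotimes_{i=1}^dTP_{a_i}T^*\right)
\le N^{-d}\,\tr\left((TZT^*)^{\otimes d}\right)\le\left(1-\frac2{3N^3}\right)^d~,
\]
by \eqref{eq:dual} and \eqref{eq:value}. The theorem follows from $d\ge m/3$ and $N\le24r$.
\end{proof}

To compare the two bounds, let $\delta\le1/2$ and $m/\delta\ge2\cdot10^5$. Taking $r=\lfloor(m/(2\cdot10^5\delta))^{1/3}\rfloor$ in Theorem \ref{thm:lower} gives an error larger than $r$ with probability at least $1-e^{-2\delta}>\delta$. After rescaling the observables by $\sigma$, this shows that \eqref{eq:rate} is optimal up to a numerical constant. With $m=2$ and $r\to\infty$, the $p$-th moment of the error is at least of order $r^{p-3}$. Hence \eqref{eq:moments} fails for every $p>3$, even for two sharp observables. We do not know whether it holds for $p=3$.

\section{Testing with noncommuting events}
\label{sec:test}

One might expect the difficulty to disappear when only a yes-or-no answer is required. In this section we show that this depends on the complexity of the question.

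Let $M_1,\ldots,M_m$ be projections, thought of as events. Let $\X$ and $\Y$ be families of subsets of $\{1,\ldots,m\}$ such that $x\cap y\ne\emptyset$ for all $x\in\X$ and $y\in\Y$. The typical case is that of the minterms and maxterms of a monotone Boolean function. Given $0<\eta<1/2$, we call $\rho$
\begin{itemize}
\item a \emph{yes-state} if there is $x\in\X$ such that $\tr(\rho M_j)\ge1-\eta$ for all $j\in x$;
\item a \emph{no-state} if there is $y\in\Y$ such that $\tr(\rho M_j)\le\eta$ for all $j\in y$.
\end{itemize}
The task is to tell the two apart. If the projections commute, we can measure all of them and accept when all events of some $x\in\X$ occur. This test errs with probability at most $m\eta$, whatever $\X$ and $\Y$ are. The \emph{quantum OR lemma} \citep{Aa06,HLM17} gives a test for noncommuting projections when $m\eta$ is small, in the special case where $\X$ consists of the singletons and $\Y$ of the full set.

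We first extend that lemma. Let $W$ be the infimum of the numbers $w$ for which there are vectors $u_{x,j}$, $j\in x$, and $v_{y,j}$, $j\in y$, such that for all $x\in\X$ and $y\in\Y$,
\begin{equation}
\label{eq:span}
\sum_{j\in x\cap y}\ip{u_{x,j}}{v_{y,j}}=1~,\qquad\sum_{j\in x}\|u_{x,j}\|^2\le w~,\qquad\sum_{j\in y}\|v_{y,j}\|^2\le w~.
\end{equation}
This is a monotone version of the witness size of span programs \citep{Re09}.

\begin{theorem}
\label{thm:span}
There is a test on one copy that errs with probability at most $2W\sqrt\eta$ on every yes-state and every no-state.
\end{theorem}

\begin{proof}
By the minimax theorem, it suffices to find, for each mixture $\alpha$ of yes-states and each mixture $\beta$ of no-states, a test whose two error probabilities add up to at most $2W\sqrt\eta$. Write $\alpha=\sum_x\alpha_x$ and $\beta=\sum_y\beta_y$ with positive semidefinite terms, where $\tr\alpha_x(I-M_j)\le\eta\tr\alpha_x$ for $j\in x$ and $\tr\beta_yM_j\le\eta\tr\beta_y$ for $j\in y$. Take vectors as in \eqref{eq:span}, and set them to zero for the remaining indices. Consider the block rows
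\[
A=(\sqrt{\alpha_x})_x~,\quad B=(\sqrt{\beta_y})_y~,\quad A_j=(\sqrt{\alpha_x}\otimes u_{x,j})_x~,\quad B_j=(\sqrt{\beta_y}\otimes v_{y,j})_y~.
\]
Then $AA^*=\alpha$, $BB^*=\beta$ and $A^*B=\sum_jA_j^*B_j$. With $M_j$ acting on the first tensor factor,
\[
\|A_j^*B_j\|_1\le\|(I-M_j)A_j\|_2\|B_j\|_2+\|A_j\|_2\|M_jB_j\|_2\le2\sqrt\eta\,\|A_j\|_2\|B_j\|_2~.
\]
By the Cauchy--Schwarz inequality, $\|A^*B\|_1\le2w\sqrt\eta$. Lemma \ref{lem:helstrom} in the Appendix provides the test.
\end{proof}

Suppose that a monotone formula with $S$ leaves is true on each $x\in\X$ and false on the complement of each $y\in\Y$. By \citet{KW90}, the set $\X\times\Y$ can be partitioned into at most $S$ rectangles, each labelled by an index $j$ that belongs to all its rows and columns. Let $u_{x,j}$ be the indicator vector of the rectangles labelled $j$ that have $x$ as a row, and define $v_{y,j}$ similarly. This shows that $W\le S$.

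This has a consequence for shadow tomography. Let $\Phi$ be built from $S$ occurrences of the variables by minima and maxima, and let $\|O_j\|\le1$. On $n$ copies, let $M_j$ be the event that the average of $O_j$ exceeds $\theta$. By Hoeffding's inequality, Theorem \ref{thm:span} applies with $\eta=e^{-n\varepsilon^2/2}$. Thus $O(\varepsilon^{-2}\log(S/\delta))$ copies suffice to distinguish $\Phi(\mu)\ge\theta+\varepsilon$ from $\Phi(\mu)\le\theta-\varepsilon$ with error probability $\delta$. For formulas of polynomial size, there is no second logarithm.

For general properties the situation is very different. Recall that the trace distance of two states is half the trace norm of their difference.

\begin{theorem}
\label{thm:hard}
There is a constant $c>0$ such that, for infinitely many $m$ and $\eta=2^{-cm}$, there exist $\X$, $\Y$ and projections $M_1,\ldots,M_m$ for which some mixture of yes-states and some mixture of no-states are at trace distance at most $2\eta$.
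\end{theorem}

Every pair $\X,\Y$ is separated by a formula with at most $m2^m$ leaves. By Theorem \ref{thm:span}, the order of the exponent in $\eta$ cannot be improved. The proof is a trace-norm version of the rank method of \citet{Ra90}, in the form developed by \citet{RPRC16} and \citet{PR17} for monotone span programs.

\begin{proof}
Take the unsatisfiable system $\chi_{S_i}(z)=b_i$, $i\le KN$, the integer $D$ and the numbers $e(S)$ from Theorem \ref{thm:xor} in the Appendix. Set $e(S)=0$ for $|S|>D$, and define on $\{\pm1\}^N$
\[
g=\sum_Se(S)\,\chi_{S^c}~,\qquad g_i=g\cdot\frac{1-b_i\chi_{S_i}}2~.
\]
The Fourier coefficient of $g_i$ at $S^c$ is $(e(S)-b_ie(S\triangle S_i))/2$. It vanishes if $|S|\le D-3$ and is always at most one in absolute value. The coefficient of $g$ at the full set equals one. By Theorem \ref{thm:pattern}, the pattern matrices with parameter $\lambda$ satisfy
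\begin{equation}
\label{eq:ratio}
\frac{\|A_{g_i}\|_1}{\|A_g\|_1}\le2^N\lambda^{-(D-2)/2}\le2^{-3N}~,
\end{equation}
provided that $\lambda$ is a sufficiently large constant and $N$ is large.

The rows of $A_g$ are pairs $(\xi,w)$ and its columns are sign arrays $\zeta$. Let an index $j$ be a triple consisting of an equation $i$ and of values of $\xi$ and $w$ on $S_i$. There are $m=KN(2\lambda)^3$ indices, and we put $\eta=2^{-N}$. To a row we associate the set $x$ of the indices that agree with it. To a column $\zeta$ we associate the set $y$ of the indices for which the values $z_k=w_k\zeta_{k,\xi_k}$, $k\in S_i$, violate equation $i$. These sets form $\X$ and $\Y$. They always intersect because the system has no solution.

Let $H=A_g/\|A_g\|_1$, and let $H_j$ be the submatrix formed by the rows and columns whose sets contain $j$. On this submatrix $A_g$ agrees with $A_{g_i}$, where $i$ is the equation of $j$. Hence $\|H_j\|_1\le\eta^3$ by \eqref{eq:ratio}. Let $H=U\Lambda V^*$ be a reduced singular value decomposition, and put $A=\Lambda^{1/2}U^*$ and $B=\Lambda^{1/2}V^*$. Then
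\[
AA^*=BB^*=\Lambda~,\qquad\tr\Lambda=1~,\qquad A^*B=H~.
\]
Thus the columns of $A$ and those of $B$ define two ensembles of pure states with the same average $\Lambda$, each column being weighted by its squared norm.

Let $A_j$ and $B_j$ consist of the columns of $A$ and $B$ whose sets contain $j$. Then $A_j^*B_j=H_j$, and Lemma \ref{lem:helstrom} gives a projection $M_j$ such that
\[
\|(I-M_j)A_j\|_2^2+\|M_jB_j\|_2^2\le\eta^3~.
\]
By Markov's inequality, the members of the first ensemble that are not yes-states have total weight at most $m\eta^2$, which is at most $\eta$ for large $N$. The same holds for the members of the second ensemble that are not no-states. Discarding them and renormalizing moves each average by at most $\eta$ in trace distance.
\end{proof}

A direct sum of independent instances turns this into a lower bound on the number of copies.

\begin{cor}
\label{cor:copies}
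There is a constant $c>0$ such that, for infinitely many $m$ and $\eta=m^{-2}$, there exist $\X$, $\Y$ and projections $M_1,\ldots,M_m$ with the following property. Every test on $n$ copies that errs with probability at most $1/3$ on all yes-states and no-states has
\[
n\ge c\left(\frac{\log m}{\log\log m}\right)^{1/2}~.
\]
\end{cor}

For the same $\X$, $\Y$ and $\eta$ and any commuting projections, one copy gives error probability at most $1/m$. Corollary \ref{cor:copies} is proved in Section \ref{sec:copies}.

\section{Appendix}

\subsection{Two trace inequalities}

The standard facts on Schatten norms, low-rank approximation and operator monotone functions that we use can be found in \citet{Bh97}. The first lemma is a variant of the inequality of \citet{PS70}.

\begin{lemma}
\label{lem:stable}
Let $F_s(G)=G(G+s)^{-1}$. For all positive semidefinite matrices $G$ and $G'$,
\[
\int_0^\infty\|F_s(G)-F_s(G')\|_2^2\,ds\le2\|G-G'\|_1~.
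\]
\end{lemma}

\begin{proof}
Suppose first that $G\preceq G'$. Since $F_s$ is operator monotone, $0\preceq F_s(G)\preceq F_s(G')$, and therefore
\[
\|F_s(G)-F_s(G')\|_2^2\le\tr F_s(G')^2-\tr F_s(G)^2~.
\]
As $\int_0^\infty u^2(u+s)^{-2}ds=u$, the integral is at most $\tr(G'-G)$. In general, compare both matrices with $G+(G'-G)_+=G'+(G-G')_+$ and use $(a+b)^2\le2a^2+2b^2$.
\end{proof}

The second lemma is the usual bound on the error of the optimal test in terms of the fidelity.

\begin{lemma}
\label{lem:helstrom}
Let $\alpha=AA^*$ and $\beta=BB^*$ act on the same space. There is a projection $M$ such that
\[
\tr\alpha(I-M)+\tr\beta M\le\|A^*B\|_1~.
\]
\end{lemma}

\begin{proof}
Let $M$ project onto the support of $(\alpha-\beta)_+$. The left-hand side equals $\frac12(\tr\alpha+\tr\beta-\|\alpha-\beta\|_1)$. By the inequality $\|\sqrt\alpha-\sqrt\beta\|_2^2\le\|\alpha-\beta\|_1$ of \citet{PS70}, it is at most $\tr\sqrt\alpha\sqrt\beta\le\|\sqrt\alpha\sqrt\beta\|_1$. By polar decomposition, the last norm equals $\|A^*B\|_1$.
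\end{proof}

\subsection{Parity equations and pattern matrices}

For $S\subset\{1,\ldots,N\}$ and $z\in\{\pm1\}^N$, write $\chi_S(z)=\prod_{k\in S}z_k$. The following result is due to \citet{Gr01} and \citet{Sc08}.

\begin{theorem}
\label{thm:xor}
There are an integer $K$ and a constant $c_0>0$ such that the following holds for all large $N$. There exist an integer $D\ge c_0N$, a system of equations $\chi_{S_i}(z)=b_i$, $i\le KN$, with $|S_i|=3$ and $b_i\in\{\pm1\}$, and numbers $e(S)\in[-1,1]$, $|S|\le D$, such that
\begin{itemize}
\item[(i)] the system has no solution $z\in\{\pm1\}^N$;
\item[(ii)] $e(\emptyset)=1$, and $e(S\triangle S_i)=b_i\,e(S)$ for all $i$ and all $|S|\le D-3$.
\end{itemize}
\end{theorem}

Let $g=\sum_S\widehat g(S)\chi_S$ be a real function on $\{\pm1\}^N$ and let $\lambda\ge2$ be an integer. The \emph{pattern matrix} $A_g$ has rows indexed by $(\xi,w)\in\{1,\ldots,\lambda\}^N\times\{\pm1\}^N$, columns indexed by $\zeta\in\{\pm1\}^{N\times\lambda}$, and entries $g(w_1\zeta_{1,\xi_1},\ldots,w_N\zeta_{N,\xi_N})$. Let $R$ be its total number of entries. Its singular values were computed by \citet{Sh11}.

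\begin{theorem}
\label{thm:pattern}
The nonzero singular values of $A_g$ are the numbers $\sqrt R\,|\widehat g(S)|\lambda^{-|S|/2}$ with $\widehat g(S)\ne0$, each repeated $\lambda^{|S|}$ times. In particular,
\[
\|A_g\|_1=\sqrt R\,\sum_S|\widehat g(S)|\,\lambda^{|S|/2}~.
\]
\end{theorem}

\subsection{Proof of Corollary \ref{cor:copies}}
\label{sec:copies}

Take an instance of Theorem \ref{thm:hard} with $m_0$ projections and $\eta_0=2^{-cm_0}$, where $m_0$ is large. Let $\alpha$ and $\beta$ be the two mixtures. Put $k=\lfloor cm_0/(2\log_2m_0)\rfloor$ and $m=m_0^k$. Then $\eta_0\le m^{-2}$, and $k$ is of order $\log m/\log\log m$. For each $(j_1,\ldots,j_k)\in\{1,\ldots,m_0\}^k$, define the projection
\[
M_{(j_1,\ldots,j_k)}=\sum_{i=1}^ke_ie_i^*\otimes M_{j_i}~,
\]
where $e_1,\ldots,e_k$ is the standard basis of $\C^k$. Let the new families consist of the products $x_1\times\cdots\times x_k$ and $y_1\times\cdots\times y_k$ of members of the old ones. Any two such products intersect.

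Draw $\rho_1,\ldots,\rho_k$ independently from the ensemble of yes-states with average $\alpha$, and set
\[
\rho=\frac1k\sum_{i=1}^ke_ie_i^*\otimes\rho_i~.
\]
This is a yes-state of the new problem. In the same way, the ensemble with average $\beta$ gives a random no-state. The state $\rho^{\otimes n}$ consists of $n$ independent uniform labels $i_1,\ldots,i_n$ together with $\rho_{i_1}\otimes\cdots\otimes\rho_{i_n}$. The labels are distinct with probability at least $1-n^2/(2k)$, and in that case the average of the second part is $\alpha^{\otimes n}$ or $\beta^{\otimes n}$. The two averages of $\rho^{\otimes n}$ are therefore at trace distance at most
\[
\frac{n^2}{2k}+2n\eta_0~.
\]
If $n\le\sqrt k/2$, this is less than $1/3$. Every test then errs with probability greater than $1/3$ on some yes-state or no-state.\qed

\end{document}
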